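\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Waring's problem for fourth powers of Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

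\begin{abstract}
We study how many fourth powers are needed to represent a Gaussian integer, a problem going back to Niven. We show that eight suffice whenever there is any representation at all. Moreover, seven suffice for almost all such integers, whereas six fail for a positive proportion of them. This solves the problem for almost all integers and determines Niven's constant to within one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Over the rational integers, the number of $k$th powers needed in Waring's problem depends both on congruences and on the size of the summands. In a totally imaginary field the second constraint disappears, since large powers can cancel each other. One then expects congruences to decide the matter alone, with very few summands. This article examines that expectation for fourth powers in $\ZZ[i]$.

\subsection{Sums of fourth powers}
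The imaginary part of $(a+bi)^4$ is $4ab(a^2-b^2)$, a multiple of $24$. Every sum of fourth powers therefore lies in the ring
\[
 J=\{a+24bi : a,b\in\ZZ\}.
\]
Let $g$ be the least number such that every element of $J$ is a sum of $g$ fourth powers of Gaussian integers, zero being allowed as a summand. Let $g^*$ be the least number that suffices outside a subset of $J$ of density zero.

Niven~\cite{Niven} proved in 1941 that $g\le 18$. His bound was lowered by Cohn~\cite{Cohn}, and the problem was also taken up by Revoy~\cite{Revoy}. The best bound known to us is Cohn's $g\le 10$. (We have not been able to check this figure against the original; nothing below depends on it.) The circle method applies to all number fields but requires more variables: Davidson~\cite[Thm.~1.2]{Davidson} has recently shown that $16$ fourth powers suffice in every number field for all eligible totally positive integers of large norm.

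Our first result determines $g^*$.

\begin{theorem}\label{thm:almost-all}
Almost all elements of $J$ are sums of seven fourth powers. No element $16a+24bi$ with $a,b\in\ZZ$ and $b$ odd is a sum of six. In particular, $g^*=7$.
\end{theorem}

One more summand removes all exceptions.

\begin{theorem}\label{thm:eight}
\leavevmode
\begin{enumerate}
\item Every element of $J$ is a sum of eight fourth powers. In particular, $g\in\{7,8\}$.
\item Let $n=a+24bi\in J$. If $n\not\equiv 3$ modulo each of the primes $2\pm i$, and
\begin{equation}\label{eq:classes}
 a+8b\equiv 0,\,1,\,2,\,5,\,6,\,7,\,11,\,12,\,13,\text{ or }15 \pmod{16},
\end{equation}
then $n$ is a sum of seven fourth powers.
\end{enumerate}
\end{theorem}

The elements in (ii) make up two fifths of $J$. We do not decide whether $g=7$ or $g=8$. We expect the former (Conjecture~\ref{conj}), and Proposition~\ref{prop:obstruction} shows that linear identities cannot prove it.

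\subsection{Lines and quadratic forms}
Bounds for $g$ are traditionally obtained as in Wright's ``easier'' Waring problem~\cite{Wright}. One starts from an identity expressing a linear polynomial $\mu s+\nu$ as a sum of fourth powers and adds further fourth powers to reach every residue class modulo~$\mu$. Geometrically, an affine line on the hypersurface $x_1^4+\dots+x_m^4=0$ is replaced by a line that meets it to order three at infinity.

In place of a fixed identity, we use a family of such lines in only five variables, and we choose the line according to the number to be represented. Weak approximation in the family reduces the problem to congruences at the primes dividing $30$. Two dyadic classes escape this construction. For these, we substitute a quadratic polynomial into an identity with a square on one side, a device that Hunter~\cite{Hunter} used over $\ZZ$.

Theorem~\ref{thm:almost-all} rests on Proth's identity
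\begin{equation}\label{eq:proth}
 u^4+v^4+(u+v)^4=2N(u,v)^2,\qquad N(u,v)=u^2+uv+v^2,
\end{equation}
and on the mean value estimate that Kawada and Wooley~\cite{KW} derived from it. Over $\ZZ$, this identity wastes a variable at the prime $2$, since $u$, $v$, and $u+v$ cannot all be odd. Over $\ZZ[i]$, it turns out that two copies of~\eqref{eq:proth} and a single further fourth power reach every element of $J$ locally.

\subsection{Structure of the article}
Section~\ref{sec:local} contains the local computations, including the lower bound. In Section~\ref{sec:lines}, we construct the lines and prove Theorem~\ref{thm:eight}. We prove Theorem~\ref{thm:almost-all} in Section~\ref{sec:almost-all} and close by discussing the remaining gap.

\subsection{Notation and conventions}
Write $\fo=\ZZ[i]$ and $\varpi=1+i$, so that $2=-i\varpi^2$ and $\varpi^4=-4$. For a prime $\fp$ of $\fo$, let $\fo_\fp$ be the completion and $J_\fp\subseteq\fo_\fp$ the closure of $J$. Thus $J_\varpi=\ZZ_2+8\fo_\varpi$ and $J_3=\ZZ_3+3\fo_3$, while $J_\fp=\fo_\fp$ for $\fp\nmid 6$. The norm of $\fp$ is the size of its residue field.

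Densities of subsets of $J$ are taken relative to $J$, along the discs $|n|\le X$ with $X\to\infty$. We put $e(z)=\exp(2\pi i\Re z)$; the characters of $\fo$ are then the maps $n\mapsto e(\alpha n)$ with $\alpha\in\TT=\CC/\fo$. Estimates involving $\varepsilon$ hold for every $\varepsilon>0$. Implied constants may depend on $\varepsilon$ and on the weight functions fixed in Section~\ref{sec:almost-all}.

\section{Local representations}\label{sec:local}

\subsection{Fourth powers in the completions}
Put $\fa_\fp=\fp\fo_\fp$ if $\fp$ is odd, and $\fa_\varpi=\varpi^7\fo_\varpi$.

\begin{lemma}\label{lem:hensel}
\leavevmode
\begin{enumerate}
\item For every prime $\fp$, each element of $1+\fa_\fp$ is the fourth power of a unit.
\item For $x\in\fo_\varpi$, one has $x^4\equiv 1$, $-4$, or $0 \pmod{\fa_\varpi}$ according as the valuation of $x$ is $0$, $1$, or at least $2$.
\item Each element of $\pm2+\fa_\varpi$ is twice the square of a unit.
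\end{enumerate}
\end{lemma}
\begin{proof}
For odd $\fp$, part (i) is Hensel's lemma. Every unit of $\fo_\varpi$ has the form $i^j(1+\varpi^3x)$, and
\[
 (1+\varpi^3x)^2=1+\varpi^5(-ix+\varpi x^2),\qquad
 (1+\varpi^3x)^4=1+\varpi^7(-x+\varpi h(x))
\]
for a polynomial $h\in\fo[x]$. By Hensel's lemma, the expressions in brackets on the right take every value in $\fo_\varpi$. All three assertions follow, as $-1=i^2$.
\end{proof}

We shall use (i) in the following way: if a sum of signed fourth powers is congruent to $n$ modulo $\fa_\fp$ and one of its terms is a unit, then that term can be adjusted so that the sum equals $n$.

\begin{definition}
The \emph{class} $\cl(n)\in\ZZ/16\ZZ$ of $n\in J_\varpi$ is the residue of any rational integer congruent to $n$ modulo $\fa_\varpi$.
\end{definition}

This is well defined because $8i\equiv 8\pmod{\fa_\varpi}$ and $\ZZ\cap\fa_\varpi=16\ZZ$. Explicitly, $\cl(a+24bi)=a+8b$.

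\begin{proposition}\label{prop:lower}
If $a,b\in\ZZ$ and $b$ is odd, then $n=16a+24bi$ is not a sum of six fourth powers.
\end{proposition}
\begin{proof}
Suppose that $n=x_1^4+\dots+x_6^4$, where $j$ of the $x_l$ are prime to $\varpi$ and $k$ have valuation one at $\varpi$. As $\cl(n)=8$, Lemma~\ref{lem:hensel}(ii) gives $j-4k\equiv 8\pmod{16}$, so $j\in\{0,4\}$. If $j=4$, then $k\equiv 3\pmod 4$, and $j+k\ge7$. If $j=0$, then $n\in\varpi^4J=4J$, and $b$ is divisible by $4$. Both are impossible.
\end{proof}

These elements form a subset of $J$ of density $1/32$.

\subsection{Two auxiliary forms}
The next lemma provides the local input for Theorem~\ref{thm:eight}.

\begin{lemma}\label{lem:signed}
Let $n\in J$. Assume either that $r=2$ and $n$ satisfies the conditions of Theorem~\ref{thm:eight}(ii), or that $r=3$ and $\cl(n)\notin\{4,10\}$. Then for each $\fp\mid 30$ there are $y_0,\dots,y_r\in\fo_\fp$ with $y_0\ne0$ and
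\begin{equation}\label{eq:signed}
 n=y_1^4+\dots+y_r^4-y_0^4.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to solve~\eqref{eq:signed} modulo $\fa_\fp$ with at least one unit among the $y_j$. Indeed, we may then replace $y_0$ by a nonzero element of its residue class and apply Lemma~\ref{lem:hensel}(i).

Modulo $3$, the number $n$ is congruent to $1-1$, $1$, or $-1$. Modulo $2\pm i$, it is congruent to $1-1$, $1$, $1+1$, $1+1+1$, or $-1$, and only the residue $3$ requires $r=3$. Modulo $\fa_\varpi$, the following choices cover the classes~\eqref{eq:classes} with $r=2$:
\[
\begin{array}{c|rrrrrrrrrr}
\cl(n)&0&1&2&5&6&7&11&12&13&15\\\hline
y_1^4&1&1&1&1&1&-4&-4&1&1&0\\
y_2^4&0&0&1&0&1&-4&0&-4&-4&0\\
y_0^4&1&0&0&-4&-4&1&1&1&0&1
\end{array}
\]
A third fourth power yields in addition the classes $3=2+1$, $8=12-4$, $9=13-4$, and $14\equiv 2-4$.
\end{proof}

For Theorem~\ref{thm:almost-all}, we shall work with the quartic form
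\[
 \Phi(\xi,\eta,y)=2N(\xi)^2+2N(\eta)^2+y^4
\]
in five variables, $\xi$ and $\eta$ being pairs. By~\eqref{eq:proth}, its values are sums of seven fourth powers.

\begin{lemma}\label{lem:Phi}
For every prime $\fp$, the form $\Phi$ represents every $n\in J_\fp$ over $\fo_\fp$.
\end{lemma}
\begin{proof}
If $\fp=3$, then $n$ is congruent to one of $1^4$, $\varpi^4$, and $2N(1,0)^2+1^4$ modulo $3$, and we may adjust $y$.

If $\fp\ne 3$, then $N$ is the norm form of an unramified quadratic $\fo_\fp$-algebra, so it represents every unit, as well as $0$. Suppose first that $\fp\nmid6$. The congruence $2(a+ib)(a-ib)\equiv n\pmod\fp$ has a solution with $a+ib\equiv1$; by symmetry, we may assume $a\not\equiv0$. Lift $b$ to a unit or to $0$, and lift $a$ by Hensel's lemma to obtain $2a^2+2b^2=n$.

Finally, let $\fp=\varpi$. By Lemma~\ref{lem:hensel}(iii), the form $2N^2$ takes every value in $\pm2+\fa_\varpi$. It also takes the values $0$ and $2N(\varpi,0)^2=-8$. The sums $\pm2+\{0,\pm2,-8\}$ cover all even classes except $8$. Taking $y\in\{0,1\}$, we thus represent all $n$ with $\cl(n)\notin\{8,9\}$. For class $8$, use $-2-2+\varpi^4$ and adjust $\xi$. For class $9$, use $-8+0+1$ and adjust $y$.
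\end{proof}

\section{Lines and sums of eight fourth powers}\label{sec:lines}
All our identities come from the relation $1+1+1+1+\varpi^4=0$. If $B_1+\dots+B_4=0$ and $p_m=B_1^m+\dots+B_4^m$, it gives
\begin{equation}\label{eq:block}
 \sum_{j=1}^4(t+B_j)^4+(\varpi t)^4=6p_2t^2+4p_3t+p_4.
\end{equation}

\subsection{A family of lines}
We begin with the case $p_2=0$. For a parameter $b$, put
\begin{gather*}
 \beta_1=\varpi+b+ib^2,\qquad \beta_2=b+b^2,\qquad \beta_3=1-b,\\
 \beta_4=i-b+\varpi b^2,\qquad \beta_5=i(1+b^2),
\end{gather*}
and
\[
 \mu=24ib(1-b^4),\qquad \nu=12(i-1)b(1+b^2)(1-b^4)-(1+14b^4+b^8).
\]

\begin{lemma}\label{lem:line}
In $\fo[b,\lambda,s]$, one has
\begin{equation}\label{eq:line}
 \sum_{j=1}^4(s+\lambda\beta_j)^4+(\varpi s+\lambda\beta_5)^4=\mu\lambda^3s+\nu\lambda^4.
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity in $(s,\lambda)$, we may assume $\lambda=1$. Let $u=b$, $v=(1-b^2)/2$, and $w=i(1+b^2)/2$, so that $u^2+v^2+w^2=0$. For
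\[
 (B_1,\dots,B_4)=(u+v+w,\ u-v-w,\ -u+v-w,\ -u-v+w),
\]
we find $p_2=0$, $4p_3=96uvw=\mu$, and
\[
 p_4=16(u^2v^2+v^2w^2+w^2u^2)=16(v^2w^2-u^4)=-(1+14b^4+b^8).
\]
Now substitute $t=s+\varpi(1+b^2)/2$ in~\eqref{eq:block}.
\end{proof}

At $b=0$ we have $\nu=-1$. Near this degenerate member of the family, the five fourth powers thus behave like one negative fourth power.

\begin{proposition}\label{prop:local-global}
Let $r\ge2$ and $0\ne n\in\fo$. Assume that for each $\fp\mid30$, the equation~\eqref{eq:signed} has a solution in $\fo_\fp$ with $y_0\ne0$. Then $n$ is a sum of $r+5$ fourth powers in $\fo$.
\end{proposition}
\begin{proof}
Denote the given solutions by $(y_{j,\fp})_j$. Let $S_0$ be the set of primes dividing $30$. Let $S_1$ be the finite set of all other primes that divide $n$ or have norm at most $41$, and put $S=S_0\cup S_1$. The set $S_1$ is nonempty, and its members have norm at least $13$.

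Note first that for $\fp\notin S$, every unit $m\in\fo_\fp^\times$ is a sum of two fourth powers. Indeed, $\fp$ has norm $q\ge49$. By the Weil bound, the smooth plane quartic $y_1^4+y_2^4=mz^4$ has at least $q+1-6\sqrt q>4$ points over $\FF_q$, of which at most four satisfy $z=0$. Any other point lifts by Hensel's lemma.

By the Chinese remainder theorem and Lemma~\ref{lem:hensel}(i), we can choose $b\in\fo$ such that
\begin{enumerate}[label=(\alph*)]
\item for $\fp\in S_0$, we have $b\in\fa_\fp$, whence $\nu=-\epsilon_\fp^4$ for a unit $\epsilon_\fp\in\fo_\fp^\times$;
\item for $\fp\in S_1$, the number $b(1-b^4)$ is prime to $\fp$.
\end{enumerate}
In particular, $\mu\ne0$. Next, choose $\lambda\in\fo$ such that
\begin{enumerate}[label=(\alph*),resume]
\item for $\fp\in S_0$, it is so close to $y_{0,\fp}/\epsilon_\fp$ that it has the same valuation as $y_{0,\fp}$ and satisfies $\nu\lambda^4\equiv-y_{0,\fp}^4\pmod{\mu y_{0,\fp}^3\fo_\fp}$;
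\item for $\fp\in S_1$, it is prime to $\fp$;
\item it is divisible by every prime outside $S$ that divides $\mu$.
\end{enumerate}

We claim that the congruence
\begin{equation}\label{eq:congruence}
 y_1^4+\dots+y_r^4\equiv n-\nu\lambda^4\pmod{\mu\lambda^3}
\end{equation}
is soluble. It suffices to check this at each prime $\fp$ dividing the modulus. For $\fp\in S_0$, the elements $y_{j,\fp}$ form a solution by (c). No prime in $S_1$ divides the modulus, by (b) and (d). If $\fp\notin S$, then $\fp\mid\lambda$ by (e), and $\fp\nmid n$. The right-hand side is then a unit of $\fo_\fp$, hence a sum of two fourth powers.

A solution of~\eqref{eq:congruence} yields $s\in\fo$ with $n=y_1^4+\dots+y_r^4+\mu\lambda^3s+\nu\lambda^4$, and Lemma~\ref{lem:line} completes the proof.
\end{proof}

\subsection{The two remaining classes}
To treat the classes $4$ and $10$, we use~\eqref{eq:block} with $p_2=2$. Put
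\[
 \mathcal K=\{2,\ 3682,\ -29598\}.
\]
The three elements of $\mathcal K$ are congruent to $2$ modulo $8$ and pairwise distinct modulo $3$.

\begin{lemma}\label{lem:square}
Let $\kappa\in\mathcal K$, $\lambda\in\fo$, and $m\in\lambda\fo$. Then $12m^2+\lambda^4\kappa$ is a sum of five fourth powers.
\end{lemma}
\begin{proof}
Each of the following quadruples has sum $0$ and satisfies $p_2=2$. We write $c=p_3/6$ and $\kappa=p_4-12c^2$.
\[
\begin{array}{c|rrrr}
(B_1,B_2,B_3,B_4)&p_3&p_4&c&\kappa\\\hline
(1,\ -1,\ 0,\ 0)&0&2&0&2\\
(3+2i,\ -3+2i,\ -2i,\ -2i)&108i&-206&18i&3682\\
(-1,\ 5,\ -2+4i,\ -2-4i)&300&402&50&-29598
\end{array}
\]
With $\lambda B_j$ in place of $B_j$, the right-hand side of~\eqref{eq:block} becomes $12(\lambda t+\lambda^2c)^2+\lambda^4\kappa$. As $t$ runs over $\fo$, the number $\lambda t+\lambda^2c$ runs over $\lambda\fo$.
\end{proof}

\begin{proposition}\label{prop:two-classes}
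Every $n\in J$ with $\cl(n)\in\{4,10\}$ is a sum of eight fourth powers.
\end{proposition}
\begin{proof}
Expanding shows that
\[
 (\varpi z+1)^4+(\varpi z+i)^4+(\varpi z-\varpi)^4=-12(z^2+1)^2+24z+10.
\]
Together with Lemma~\ref{lem:square}, this implies that $24z+10+\lambda^4\kappa$ is a sum of eight fourth powers whenever $\kappa\in\mathcal K$ and $\lambda\mid z^2+1$. Recall that $n$ is congruent to a rational integer modulo $3$.

If $\cl(n)=4$, choose $\kappa\in\mathcal K$ with $n\equiv10+\kappa\pmod3$. This congruence also holds modulo $8$. Hence $n=24z+10+\kappa$ for some $z\in\fo$, and we take $\lambda=1$.

If $\cl(n)=10$, choose $\kappa\in\mathcal K$ with $n\equiv10-4\kappa\pmod3$. Then $n-10+4\kappa\equiv8\pmod{\varpi^7}$, so $n=24z+10-4\kappa$ with $z$ prime to $\varpi$. Thus $\varpi\mid z^2+1$, and we take $\lambda=\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
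We may assume $n\ne0$. Lemma~\ref{lem:signed} and Proposition~\ref{prop:local-global} with $r=2$ give (ii). With $r=3$, they give a representation by eight fourth powers unless $\cl(n)\in\{4,10\}$, and these classes are covered by Proposition~\ref{prop:two-classes}. The bound $g\ge7$ follows from Proposition~\ref{prop:lower}.
\end{proof}

\section{Sums of seven fourth powers}\label{sec:almost-all}
In this section, we show that almost all elements of $J$ are values of $\Phi$, by comparing the number of representations with a product of local densities in mean square.

\subsection{Exponential sums}
Fix smooth, nonnegative, compactly supported functions $w_1$ on $\CC^2$ and $w_2$ on $\CC\setminus\{0\}$, both of integral $1$. We require $w_1$ to be positive on the closed unit polydisc and $w_2$ to be positive at $1$.

Let $\rho$ be the density of the image of the measure $w_1(\xi)w_1(\eta)w_2(y)\,d\xi\,d\eta\,dy$ under $\Phi$. Since $y\mapsto y^4$ is a covering map on $\CC\setminus\{0\}$, the function $\rho$ is the convolution of a smooth function with a probability measure, both compactly supported. Hence $\rho\in C_c^\infty(\CC)$. Every $z$ with $|z|\le1$ can be written as $2u^4+1=\Phi((u,0),(0,0),1)$ with $|u|\le1$, so
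\[
 \rho_0=\min_{|z|\le1}\rho(z)>0.
\]

For a large real number $P$ and $\alpha\in\TT$, put
\[
 f_1(\alpha)=P^{-4}\sum_{\xi\in\fo^2}w_1(\xi/P)\,e\bigl(2\alpha N(\xi)^2\bigr),\qquad
 f_2(\alpha)=P^{-2}\sum_{y\in\fo}w_2(y/P)\,e(\alpha y^4).
\]
Define $R(n)$ by
\[
 F(\alpha)=f_1(\alpha)^2f_2(\alpha)=P^{-8}\sum_{n\in\fo}R(n)e(\alpha n).
\]
Then $R(n)=0$ unless $n$ is a value of $\Phi$. The following estimate is the Gaussian analog of one used by Kawada and Wooley~\cite{KW}.

\begin{lemma}\label{lem:mean}
One has $\int_\TT|f_1(\alpha)|^4\,d\alpha\ll P^{-8+\varepsilon}$.
\end{lemma}
\begin{proof}
We need to show that $N(\xi_1)^2+N(\xi_2)^2=N(\xi_3)^2+N(\xi_4)^2$ has $O(P^{8+\varepsilon})$ solutions with all coordinates $O(P)$.

Let $\omega$ be a primitive cube root of unity. As $\omega\notin\QQ(i)$, the equation $N(u,v)=0$ has only the trivial solution. If $N(u,v)=m\ne0$, then $u-\omega v$ divides $m$ in $\fo[\omega]=\ZZ[\zeta_{12}]$. There are $O(P^\varepsilon)$ ideals dividing $m$, and each has $O(\log P)$ generators with all conjugates $O(P)$. So $N$ takes each value $O(P^\varepsilon)$ times.

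It remains to count solutions of
\[
 (m_1-m_3)(m_1+m_3)=m_4^2-m_2^2,\qquad m_j\in\fo,\quad |m_j|\ll P^2.
\]
There are $O(P^8)$ solutions for which both sides vanish. Otherwise, each of the $O(P^8)$ pairs $(m_2,m_4)$ leads to $O(P^\varepsilon)$ solutions by the divisor bound.
\end{proof}

Let $\Gamma=\QQ(i)/\fo$ be the torsion subgroup of $\TT$. It has at most $q^2$ elements of order $q$, and distinct elements of orders $q$ and $q'$ are at distance at least $1/(qq')$. The \emph{major arcs} $\fM\subset\TT$ are the union of the disjoint discs
\[
 |\alpha-\gamma|\le P^{1/10-4},\qquad \gamma\in\Gamma,\quad\ord\gamma\le P^{1/10}.
\]
Their total measure is $O(P^{1/2-8})$.

\begin{lemma}\label{lem:weyl}
If $\alpha\notin\fM$, then $f_2(\alpha)\ll P^{-1/250}$.
\end{lemma}
\begin{proof}
We use Weyl's inequality~\cite[Lem.~2.4]{Vaughan}: if a real quartic polynomial $\phi$ has leading coefficient $\beta$ with $|\beta-a/q|\le q^{-2}$ and $\gcd(a,q)=1$, then
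\[
 \sum_{1\le x\le X}e(\phi(x))\ll X^{1+\varepsilon}\bigl(q^{-1}+X^{-1}+qX^{-4}\bigr)^{1/8}.
\]
Let $d_1=1$ and $d_2=2+i$, choose a representative $\alpha\in\CC$, and put $\theta_j=\Re(\alpha d_j^4)$. By Dirichlet's theorem, there are coprime $a_j$ and $q_j$ with $1\le q_j\le P^{4-1/30}$ and $|q_j\theta_j-a_j|\le P^{1/30-4}$.

The sum defining $f_2$ splits over $O(P)$ cosets of $\ZZ d_j$ in $\fo$. On each of them, the phase is a quartic polynomial with leading coefficient $\theta_j$. If $q_j>P^{1/30}$ for some $j$, then Weyl's inequality and partial summation give $f_2(\alpha)\ll P^{\varepsilon-1/240}$.

Otherwise, $d_2^4=-7+24i$ implies $\alpha=\theta_1-i(7\theta_1+\theta_2)/24$. So $\alpha$ lies within $O(P^{1/30-4})$ of an element of $\Gamma$ of order at most $24q_1q_2\le24P^{1/15}$, and $\alpha\in\fM$ for large $P$.
\end{proof}

For $\gamma\in\Gamma$ of order $q$, put
\[
 S_1(\gamma)=q^{-4}\sum_{\xi\in(\fo/q)^2}e\bigl(2\gamma N(\xi)^2\bigr),\qquad
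 S_2(\gamma)=q^{-2}\sum_{y\in\fo/q}e(\gamma y^4),
\]
and $S=S_1^2S_2$. For $\theta\in\CC$, put
\[
 I_1(\theta)=\int_{\CC^2} w_1(\xi)e\bigl(2\theta N(\xi)^2\bigr)\,d\xi,\qquad
 I_2(\theta)=\int_\CC w_2(y)e(\theta y^4)\,dy.
\]
Then $I_1^2I_2$ is the Fourier transform $\hat\rho(\theta)=\int\rho(z)e(\theta z)\,dz$, which decays rapidly. Splitting into residue classes modulo $q\le P$ and comparing Riemann sums of mesh $q/P$ with integrals, we obtain
\begin{equation}\label{eq:major}
 f_j(\gamma+\theta)=S_j(\gamma)I_j(P^4\theta)+O\bigl(q(1+P^4|\theta|)/P\bigr)\qquad(j=1,2).
\end{equation}

\begin{lemma}\label{lem:series}
The series $\sum_{\gamma\in\Gamma}|S(\gamma)|^2$ converges.
\end{lemma}
\begin{proof}
Let $Q$ be large and $P=Q^{10}$, and consider the $O(Q^3)$ elements $\gamma$ with $Q<\ord\gamma\le2Q$. None of them lies in $\fM$. Lemma~\ref{lem:weyl} and~\eqref{eq:major} with $\theta=0$ therefore give $S_2(\gamma)\ll Q^{-1/25}$.

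Fix $c\in(0,1]$ such that $|I_1(\theta)|\ge1/2$ for $|\theta|\le c$. The discs of radius $cP^{-4}$ around these $\gamma$ are disjoint, and on them $|S_1(\gamma)|\le2|f_1(\alpha)|+O(Q/P)$ by~\eqref{eq:major}. By Lemma~\ref{lem:mean},
\[
 \sum_\gamma|S_1(\gamma)|^4\ll P^8\int_\TT|f_1|^4+Q^3(Q/P)^4\ll Q^\varepsilon.
\]
The contribution of this dyadic range to the series is thus $O(Q^{\varepsilon-2/25})$.
\end{proof}

We write $\Delta(L)=\sum_{\ord\gamma>L}|S(\gamma)|^2$, so that $\Delta(L)\to0$ as $L\to\infty$.

\subsection{Local densities}
For a positive integer $M$, let
\begin{equation}\label{eq:sigma}
 \sigma_M(n)=M^{-8}\,\#\{x\in(\fo/M)^5:\Phi(x)\equiv n \bmod M\}=\sum_{M\gamma=0}S(\gamma)e(-\gamma n).
\end{equation}
This is multiplicative in $M$.

\begin{proposition}\label{prop:variance}
For every integer $m\ge1$ and $M=m!$, one has
\[
 \limsup_{P\to\infty}P^{-8}\sum_{n\in\fo}\bigl|R(n)-\sigma_M(n)\rho(n/P^4)\bigr|^2\ll\Delta(m),
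\]
with an implied constant independent of $m$.
\end{proposition}
\begin{proof}
By Poisson summation,
\[
 F_M(\alpha)=P^{-8}\sum_{n\in\fo}\sigma_M(n)\rho(n/P^4)e(\alpha n)
 =\sum_{M\gamma=0}S(\gamma)\sum_{l\in\fo}\hat\rho\bigl(P^4(\alpha-\gamma+l)\bigr).
\]
By Parseval's identity, the quantity to be bounded is $P^8\int_\TT|F-F_M|^2$. Assume $P^{1/10}\ge M$.

Outside $\fM$, the rapid decay of $\hat\rho$ gives $F_M\ll_MP^{-1}$ and in fact $F_M\ll_M P^{-5}$. Lemmas~\ref{lem:mean} and~\ref{lem:weyl} give
\[
 P^8\int_{\TT\setminus\fM}|F|^2\ll P^{\varepsilon-1/125}.
\]
So the contribution of $\TT\setminus\fM$ tends to zero.

On the disc of $\fM$ around $\gamma$, write $\alpha=\gamma+\theta$. By~\eqref{eq:major},
\[
 F(\alpha)=S(\gamma)\hat\rho(P^4\theta)+O(P^{-4/5}).
\]
Up to an error $O_M(P^{-5})$, the function $F_M(\alpha)$ equals the same main term if $M\gamma=0$, and vanishes otherwise. As $M\gamma\ne0$ implies $\ord\gamma>m$, we conclude that
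\[
 P^8\int_\fM|F-F_M|^2\le 2\Delta(m)\int_\CC|\hat\rho|^2+O_M(P^{1/2-8/5}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:positive}
For every $\delta>0$, there is $\tau>0$ such that for all $M\ge1$, the set of $n\in J$ with $\sigma_M(n)<\tau$ has density less than $\delta$.
\end{proposition}
\begin{proof}
Choose $L\ge3$ with $4\Delta(L)<\delta/2$. Write $M=M'M''$, where $M'$ is composed of primes $p\le L$ and $M''$ of primes $p>L$.

The elements of $J$ are equidistributed modulo $M''$. By~\eqref{eq:sigma}, the mean of $|\sigma_{M''}-1|^2$ is at most $\Delta(L)$. Hence $\sigma_{M''}\ge1/2$ outside a set of density less than $\delta/2$.

The function $\sigma_{M'}$ extends to a locally constant function on the compact group $\mathcal J=\prod_{\fp\mid L!}J_\fp$, in which $J$ is equidistributed. Let $n\in\mathcal J$ have no zero component. By Lemma~\ref{lem:Phi}, each component is a value of $\Phi$, and by Euler's identity the gradient of $\Phi$ is nonzero at any point where this value is attained. The $\fp$-adic implicit function theorem then shows that
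\[
 \sigma_*(n)=\prod_{p\le L}\ \inf_{k\ge0}\sigma_{p^k}(n)>0.
\]
The measurable function $\sigma_*$ is thus positive almost everywhere on $\mathcal J$. Choose $\tau>0$ such that $\sigma_*\ge2\tau$ outside a set of Haar measure less than $\delta/2$. This choice does not depend on $M$. As $\sigma_{M'}\ge\sigma_*$, the assertion follows from $\sigma_M=\sigma_{M'}\sigma_{M''}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost-all}]
Let $E$ be the set of elements of $J$ that are not values of $\Phi$. Let $\delta>0$, take $\tau$ as in Proposition~\ref{prop:positive}, and let $M=m!$.

Each $n\in E$ with $|n|\le P^4$ and $\sigma_M(n)\ge\tau$ contributes at least $(\tau\rho_0)^2$ to the sum in Proposition~\ref{prop:variance}. The upper density of $E$ is therefore at most $\delta+O(\tau^{-2}\Delta(m))$. Letting first $m\to\infty$ and then $\delta\to0$ shows that $E$ has density zero. By~\eqref{eq:proth}, every element of $J\setminus E$ is a sum of seven fourth powers. The assertion on six fourth powers is Proposition~\ref{prop:lower}.
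\end{proof}

\subsection{A conjecture}
By Lemma~\ref{lem:Phi}, there is no local obstruction to representing an element of $J$ by seven fourth powers. In view of Theorems~\ref{thm:almost-all} and~\ref{thm:eight}(ii), we expect that there are no exceptions at all.

\begin{conjecture}\label{conj}
One has $g=7$.
\end{conjecture}

The condition at $2\pm i$ in Theorem~\ref{thm:eight}(ii) is not due to our choice of lines, as the following observation shows.

\begin{proposition}\label{prop:obstruction}
Let $\fp\in\{2+i,\,2-i\}$, and let $x_1,\dots,x_7\in\fo[s]$ have degree at most one. If $x_1^4+\dots+x_7^4$ has degree one, then none of its values on $\fo$ is congruent to $3$ modulo $\fp$.
\end{proposition}
\begin{proof}
Write $x_j=a_js+b_j$. After translating $s$, it suffices to show that $\sum b_j^4\not\equiv3\pmod\fp$. We have
\[
 \sum a_j^4=\sum a_j^3b_j=\sum a_j^2b_j^2=0,
\]
and in these equations we may assume the $a_j$ to be coprime. Reduce modulo $\fp$. Every element of $\FF_5^\times$ has fourth power $1$, so exactly five of the $a_j$ are nonzero. The five corresponding ratios $c_j=b_j/a_j$ satisfy $\sum c_j=\sum c_j^2=0$.

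If $\sum b_j^4=3$ in $\FF_5$, then exactly three of the $b_j$ are nonzero, and so are one, two, or three of the $c_j$. This is impossible, since the form $u^2+v^2+(u+v)^2$ has no nontrivial zero over $\FF_5$.
\end{proof}

\end{document}
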